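\documentclass[12pt]{amsart}

\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Legendrian Connected Sums via Innermost Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the Etnyre--Honda structure theorem for connected
sums of Legendrian knots in tight contact 3-manifolds. It uses neither the
classification of tight solid tori nor isotopy discretization, and it treats any
number of summands, with their permutations, at once. We also show that exactly
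one prime summand, a knot in $S^1\times S^2$, has to be excluded from the
statement.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about composite Legendrian knots rests on one theorem.
Etnyre and Honda \cite{EH2} showed that the prime summands of a Legendrian knot
in a tight contact manifold are unique up to permutation and up to moving
stabilizations between summands. This gave the first classifications in knot
types that are not Legendrian simple, and it underlies later work such as
\cite{An,Kawamuro}. See \cite{Etnyre} for a survey.

The only proof we know of is the original one, which compares two smoothly
isotopic decomposing spheres. Colin's discretization technique \cite{Colin}
reduces the problem to two spheres that cobound a shell. The Legendrian arcs in
the shell are then determined by a twisting computation and the Giroux--Honda
classification of tight solid tori. The proof is written out for two summands
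without symmetries. With more summands the decomposing spheres need not be
isotopic, so a further topological argument is required.

The aim of this paper is a proof in which the topological argument does nearly
all the work. It has three steps.
\begin{enumerate}
\item Summing with a Legendrian unknot is the same as stabilizing, by the
theorem of Eliashberg and Fraser.
\item Every decomposing sphere has a standard one arbitrarily close to it.
\item By an innermost disk argument, any two complete systems of spheres are
related by adding and deleting spheres, each of which splits off a trivial
piece.
\end{enumerate}
We carry out (3) in the smooth category, apply (2) once to each of the finitely
many spheres that occur, and read off the theorem from (1). No isotopy is
discretized, no arcs in a shell are classified, and the uniqueness of the
topological decomposition is not assumed. The classification of tight solid tori
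is replaced by the older and weaker classification of Legendrian unknots in
$S^3$, whose proof examines a single spanning disk.

The ingredients have the following sources. Passing stabilizations along a chain
of disjoint spheres is the idea of \cite{EH2}. Torisu \cite{Torisu} used the
Eliashberg--Fraser theorem to split a composite Legendrian knot, in his proof
that the maximum of $\tb+1$ is additive. Step (2) is Giroux's flexibility
argument \cite{Giroux}, carried out relative to the knot. Step (3) is a form of
the classical argument for unique factorization \cite{Schubert,Hempel}. Close
versions, allowing nonseparating spheres, appear in \cite{HM,PP}. Ding and Geiges
\cite{DG} used such an argument, together with Colin's technique, for tight
manifolds without a knot.

In $S^3$ we prove the theorem exactly as it is stated in \cite{EH2}. We also
prove it in all closed tight manifolds, where the printed statement needs two
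adjustments. First, the sum is in general defined only up to contactomorphism,
so knots must be compared in that sense. Second, Miyazaki's knot
$\cR\subset S^1\times S^2$, which obstructs unique factorization topologically
\cite{Miyazaki}, cannot be allowed as a summand.

Section~\ref{background} fixes terminology and lists the results we quote. The
main theorem is stated in Section~\ref{statement}, and Section~\ref{example}
shows that it fails for $\cR$. The three steps occupy Section~\ref{technical},
and the theorem is deduced in Section~\ref{proofs}. For knots in $S^3$ the proof
ends with Claim~\ref{irred}.

\section{Background and notation}\label{background}

Ambient 3-manifolds are closed and oriented, contact structures are positive and
cooriented, and knots are oriented. Maps preserve all of these orientations.

A \emph{link} is a pair $X=(M,L)$, where $M$ may be disconnected and $L$ may be
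empty. The \emph{trivial} links are $(S^3,\emptyset)$ and $(S^3,\text{unknot})$.
Spheres in $M$ are always embedded and transverse to $L$. A sphere is
\emph{splitting} if it misses $L$ or meets it in two points of opposite sign. It
need not separate $M$. A sphere is \emph{trivial} if it bounds a ball that misses
$L$ or meets it in one unknotted arc.

A nontrivial knot in a connected manifold is \emph{prime} if every separating
sphere that meets it twice is trivial. A link is \emph{irreducible} if every
sphere that meets it at most twice is trivial. By Alexander's theorem and the
additivity of genus, trivial links and prime knots in $S^3$ are irreducible. In
particular, a sum of knots is trivial only if all its summands are. We write
$\cR$ for the closure in $S^1\times S^2$ of the 2-braid with one crossing. It is
prime \cite{Miyazaki}.

A \emph{system} is a finite set $\cS$ of disjoint splitting spheres. Cut $X$ along
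$\cS$ and cap each boundary sphere with a ball, which contains an unknotted arc if
the sphere meets $L$. The resulting link is denoted by $X|\cS$. The components of
its ambient manifold, with the links they contain, are the \emph{pieces}. The
system is \emph{complete} if all pieces are irreducible.

Let $O=S^3\cap\R^2$ be the Legendrian great circle in the standard contact
$S^3\subset\mathbb{C}^2$, and let $S_\pm$ denote stabilization. Apart from contact
Hamiltonians and Gray's theorem (see \cite{Geiges}), the proof of the main theorem
uses the following results from contact geometry.

\begin{thm}[Giroux \cite{Giroux}; see also \cite{Geiges}]\label{giroux}
After a $C^\infty$-small perturbation, a sphere in a tight contact manifold is
transverse to a contact vector field. The points of the sphere at which this
field lies in the contact planes form a single circle.
\end{thm}

\begin{thm}[Eliashberg \cite{Eliashberg}, Eliashberg--Fraser \cite{EF}]\label{EF}
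Every tight contact structure on $S^3$ is isotopic to the standard one. Every
Legendrian unknot in the standard $S^3$ is Legendrian isotopic to $S_+^aS_-^b(O)$
for some $a,b\ge0$.
\end{thm}

\begin{thm}[Colin \cite{Colin}]\label{colin}
Connected sum is a bijection from pairs of isotopy classes of tight contact
structures on $M_1$ and $M_2$ to isotopy classes of tight contact structures on
$M_1\#M_2$.
\end{thm}

Theorem~\ref{colin} serves only to identify the ambient contact structures in
Claim~\ref{onto}. It plays no part in injectivity, and it is not needed in $S^3$.

\section{The main theorem}\label{statement}

All cutting and gluing will use one model. Let
$B=\{\operatorname{Re}w_1\ge0\}\subset S^3$ and $\Sigma=\partial B$. The antipodal
map $\iota$ is a contactomorphism that exchanges the two sides of $\Sigma$ and
preserves the oriented knot $O$. In the Cayley coordinates
\[
x+iy=\frac{w_2}{1+w_1},\qquad z=\frac{\operatorname{Im}w_1}{|1+w_1|^2},
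\]
the contact structure is $\ker(dz+x\,dy-y\,dx)$, the knot $O$ is the $x$-axis, and
$B=\{(x^2+y^2)^2+4z^2\le1\}$. The contact dilations
$\delta_t(x,y,z)=(tx,ty,t^2z)$ preserve $O$ and shrink $B$ to the origin as
$t\to0$.

Let $X=(M,\xi,L)$ be a Legendrian link. We call it \emph{tight} if $\xi$ is tight.
A \emph{standard ball} is a contact embedding $e$ of a neighborhood of $B$ into $M$
such that $e^{-1}(L)$ either coincides there with the oriented $O$ or is empty.
Accordingly, the ball is \emph{on} or \emph{off} the link. A \emph{standard
sphere} is defined in the same way with $\Sigma$ in place of $B$, and a
\emph{standard system} is a system of standard spheres.

To \emph{glue} along disjoint standard balls $e_1,e_2$, both on or both off the
link, remove their interiors and identify $e_1(w)$ with $e_2(\iota w)$ for $w$ near
$\Sigma$. This is symmetric in $e_1$ and $e_2$, and the neck is a standard sphere.
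The inverse operation cuts along a standard sphere and caps with $B$ and
$\iota B$. Thus $X|\cS$ is a Legendrian link whenever $\cS$ is standard. It is
tight if $X$ is. Indeed, an overtwisted disk could be moved off the centers of the
caps and then dilated out of the caps.

The next lemma is the usual contact disk theorem \cite{Geiges} in the presence of
a link; compare \cite{DG2}.

\begin{lem}\label{balls}
Two standard balls on the same component of $L$, or off $L$ in the same component
of $M$, are related by a contact isotopy preserving $L$. The same holds for
ordered pairs of disjoint standard balls.
\end{lem}

\begin{proof}
A contact vector field is tangent to $L$ exactly when its Hamiltonian vanishes on
$L$, and this condition survives cutting off. So it suffices to join the balls
$e_0,e_1$ by a path of standard balls.

After shrinking them with $\delta_t$ and sliding them, we may assume that they
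have the same center and that $f=e_0^{-1}e_1$ is defined on $B$. The contact
embeddings $\delta_t^{-1}f\delta_t$ extend smoothly to $t=0$. The limit is
$(x,y,z)\mapsto(A(x,y),z\det A)$ for some $A\in GL_2^+(\R)$, and for balls on $L$
the matrix $A$ preserves the positive $x$-axis. In both cases the possible
matrices form a connected group. We obtain a path $f_s$ from $f$ to the identity,
and $e_0f_s\delta_\varepsilon$ is a path of standard balls for small $\varepsilon$.

The same proof works for pairs, since ordered pairs of distinct points on a
circle form a connected space.
\end{proof}

The \emph{connected sum} $L_1\#L_2$ is obtained by gluing along a standard ball on
each knot. By the lemma it is well defined, commutative and associative up to
contactomorphism. Clearly $L\#O=L$, and
$S_\pm(L_1)\#L_2=S_\pm(L_1\#L_2)=L_1\#S_\pm(L_2)$.

For a smooth isotopy class $\cK$ of knots in $(M,\xi)$, let $\cL(\cK)$ be the set
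of Legendrian knots in $\cK$ up to contactomorphism. If $L$ lies in a standard ball
$e$ of $(M,\xi,\emptyset)$ and $\phi$ is a contactomorphism, then
Lemma~\ref{balls} for $e$ and $\phi e$ shows that $\phi(L)$ is Legendrian isotopic
to $L$. So \emph{in $S^3$, $\cL(\cK)$ is the set of Legendrian isotopy classes}.

\begin{thm}[Etnyre--Honda]\label{main}
Let $(M,\xi)=(M_1,\xi_1)\#\dots\#(M_n,\xi_n)$ be tight, and let
$\cK=\cK_1\#\dots\#\cK_n$, where each $\cK_i\subset M_i$ is prime and not
diffeomorphic to $\cR$. Then $(L_1,\dots,L_n)\mapsto L_1\#\dots\#L_n$ induces a
bijection
\[
C:\bigl(\cL(\cK_1)\times\dots\times\cL(\cK_n)\bigr)/\!\sim\ \longrightarrow\ \cL(\cK),
\]
where $\sim$ is generated by
\begin{enumerate}
\item $(\dots,S_\pm(L_i),L_{i+1},\dots)\sim(\dots,L_i,S_\pm(L_{i+1}),\dots)$;
\item permutations $\sigma$ of the entries, by means of contactomorphisms
$(M_i,\xi_i)\to(M_{\sigma(i)},\xi_{\sigma(i)})$ that carry $\cK_i$ to
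$\cK_{\sigma(i)}$.
\end{enumerate}
\end{thm}

The statement in \cite{EH2} speaks of isotopy classes in every manifold. Taken
literally, it does not define $C$. Suppose that $L_1,L_2$ represent nontrivial
elements $g_i\in\pi_1(M_i)$. An isotopy of $L_1$ that drags the gluing ball around a
loop $c$ changes the class of the sum from $g_1g_2$ to $cg_1c^{-1}g_2$, and these
are not conjugate unless $c$ commutes with $g_1$. This difficulty disappears when
the sum is formed by tying local knots into $L_1$, and then we have the following
version.

\begin{thm}\label{isotopy}
Suppose in addition that $M_2=\dots=M_n=S^3$, and that every sphere in $M=M_1$
meeting $\cK_1$ at most twice separates. Then Theorem~\ref{main} also holds for
Legendrian isotopy classes, with {\rm(2)} applied only to the summands in $S^3$.
\end{thm}

We make no assertion about isotopy classes beyond this case.

\section{An example}\label{example}

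We show that $\cR$ must be excluded. Nothing later depends on this section.

Given a Legendrian knot $J\subset S^3$, glue along two standard balls on $J$, using
$(w_1,w_2)\mapsto(-w_1,w_2)$ in place of $\iota$. This map reverses $O$. The result
is therefore a knot $\rho(J)$, which we orient to run forwards along the arc of $J$
from the first ball to the second, and backwards along the other arc. By
Lemma~\ref{balls}, $\rho(J)$ does not depend on the balls. By the same lemma for the
empty link, the ambient manifold is $(\R^3\setminus0)/\delta_2=S^1\times S^2$, which
is tight together with its covers. The knot $R=\rho(O)$ has type $\cR$. Now write
$J=O\#J$ and put both balls on $O$. The summand $J$ may lie on either arc, so
\[
R\#J\cong\rho(J)\cong R\#(-J).
\]

The knot $R$ is not a stabilization. To see this, lift it to the double cover and
reverse one of the two components. This link $\widetilde R$ has a standard system
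with pieces $O\sqcup O$. Suppose that $R=S_\pm(R')$. By Lemma~\ref{spheres} the lift
of $R'$ also has a standard system whose pieces are two unknots. Stabilizing away
from the spheres gives such a system for $\widetilde R$, and the sum of $\tb+1$ over
its pieces is negative by Theorem~\ref{EF}. But by Theorem~\ref{tech} this sum is
independent of the system, and for $O\sqcup O$ it is zero.

Let $J$ be the left-handed trefoil with maximal $\tb=-6$ and rotation number $1$
\cite{EH1}. Then $-J$ has the same knot type and rotation number $-1$. Neither $R$
nor $J$ destabilizes, so $(R,J)\not\sim(R,-J)$, and $C$ is not injective.

Passing to isotopy classes does not help. A contactomorphism $\phi$ taking
$R\#(-J)$ to $R\#J$ acts trivially on homology. By \cite{Gluck} it is smoothly
isotopic to the identity or to the twist along a sphere, so it preserves $\cR$. The
inequivalent pairs $(R,J)$ and $(\phi(R),-J)$ then have the same sum.

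\section{The main technical result}\label{technical}

Let $\approx$ be the equivalence relation on Legendrian links generated by
contactomorphism and the following moves:
\begin{enumerate}
\item[(a)] transfer a stabilization from one component of the link to another;
\item[(b)] add a disjoint copy of the standard $S^3$, either empty or containing
$O$.
\end{enumerate}

\begin{thm}\label{tech}
If $\cS$ and $\cS'$ are complete standard systems in a tight link $X$, then
$X|\cS\approx X|\cS'$.
\end{thm}

\step{1} We begin with the effect of a trivial piece.

\begin{lem}\label{trivial}
Let $Y$ be obtained by gluing a trivial tight link $Z$ to a Legendrian link $Y'$,
along balls that are on the links if $Z$ is an unknot. Then $Y\approx Y'\sqcup Z$.
\end{lem}

\begin{proof}
By Theorem~\ref{EF}, $Z$ is the standard $S^3$, either empty or containing
$S_+^aS_-^b(O)$ with the stabilizations made inside $B$. By Lemma~\ref{balls} we may
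take its gluing ball to be $\iota|_B$. If $e$ is the gluing ball of $Y'$, the gluing
then removes $e(B)$ and puts $B$ back by $e$. So $Y$ is $Y'$, with the stabilizations
of $Z$, if any, inserted in $e(B)$.
\end{proof}

\step{2} Next we make a single sphere standard.

\begin{lem}\label{spheres}
A splitting sphere $S$ in a tight link can be moved to a standard sphere by a
smooth isotopy that preserves $L$ and is supported in any given neighborhood
of $S$.
\end{lem}

\begin{proof}
Let $S\cap L=\{p,q\}$. If $S$ misses $L$, ignore all references to these points.

We first find a contact vector field transverse to $S$ and tangent to $L$. Let
$\beta$ be the restriction of a contact form to $S$. The field with Hamiltonian $H$
is transverse to $S$ exactly when $u=H|_S$ satisfies
\begin{equation}\label{convex}
u\,d\beta+\beta\wedge du\neq0 .
\end{equation}
By Theorem~\ref{giroux} we may assume that there is such a $u$ and that
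$\Gamma=\{u=0\}$ is a circle. The leaves of $\ker\beta$ that cross $\Gamma$ fill an
open dense set. Indeed, the remaining set is compact and invariant under the
Liouville flow of $\beta/u$, which expands area, so it has area zero. After moving
$S$ by a small contact isotopy, we may therefore assume that $p$ and $q$ lie on
different leaves that cross $\Gamma$. Sliding along leaves gives a diffeomorphism
$\psi$ of $S$ with $\psi(p),\psi(q)\in\Gamma$ and $\psi^*\beta=f\beta$, $f>0$. The
function $\psi^*u/f$ again satisfies \eqref{convex}, and it vanishes at $p$ and $q$.
Extend it to a Hamiltonian that vanishes on $L$. This gives the desired field.

Multiply the Hamiltonian by a bump function of the flow coordinate. The new flow
identifies a thin neighborhood of $S$ with $S\times\R$, in which
$L=\{p,q\}\times\R$ and $\xi$ has an $\R$-invariant form
$\alpha_0=\beta_0+u_0\,dt$. The dilations describe
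$\R^3\setminus0=\Sigma\times\R$ and the $x$-axis in the same way, with a form
$\alpha_1=\beta_1+u_1\,dt$. In both cases $\{u_i\ge0\}$ is a disk with one incoming
and one outgoing point of the link on its boundary. Identify $S$ with $\Sigma$ so as
to match these data and the orientations, and rescale so that $u_0=u_1$.

The contact condition for an invariant form is \eqref{convex}, whose left side is
linear in $\beta$. So all the forms $\alpha_s=(1-s)\alpha_0+s\alpha_1$ are contact.
Gray's vector field $V_s\in\ker\alpha_s$ is defined by
$d\alpha_s(V_s,\cdot)=-\dot\alpha_s$ on $\ker\alpha_s$. It is $\R$-invariant, hence
complete. Along $L$ we have $\alpha_s(\partial_t)=\dot\alpha_s(\partial_t)=0$, so
$V_s$ is tangent to $L$. We obtain an $\R$-equivariant contactomorphism
$\Sigma\times\R\to S\times\R$ that takes the axis to $L$. The image of $\Sigma$ is a
standard sphere. It is a graph over $S$, so $S$ can be moved to it along the
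$\R$-direction.
\end{proof}

\step{3} The last ingredient is purely topological. Suppose that $\cS$ is complete
and that $S$ is a splitting sphere disjoint from it. Then $S$ is trivial in its
piece $Y$, so
\begin{equation}\label{add}
\text{$S$ cuts $Y$ into a diffeomorphic copy of $Y$ and a trivial link.}
\end{equation}
This trivial link is an unknot if $S$ meets $L$, and is empty otherwise. In
particular, any system that contains a complete system is complete.

\begin{lem}\label{chain}
Any two complete systems $\cS,\cS'$ in a link are joined by a finite sequence of
complete systems, each obtained from the preceding one by adding or deleting a
sphere.
\end{lem}

\begin{proof}
Disjoint complete systems are joined through their union. In particular we may
replace $\cS'$ by a generic parallel copy, so that it meets $\cS$ transversely in
circles that miss $L$. We use induction on the number of circles.

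A sphere of $\cS'$ that meets $\cS$ contains two disjoint innermost disks. One of
them, $D$, meets $L$ at most once. Its boundary divides some $S\in\cS$ into disks
$D_1$ and $D_2$, where $D_1$ meets $L$ at most once. Push $D\cup D_1$ and
$D\cup D_2$ off $S$ and off each other to obtain spheres $S_1$ and $S_2$. They miss
$\cS$, and together with $S$ they bound a three-holed 3-sphere.

The sphere $S_1$ lies in an irreducible piece and meets $L$ at most twice, so it is
trivial in that piece. Hence $S_1$ is splitting and $|D\cap L|=|D_1\cap L|$. It
follows that $S_2$ is splitting too. Add $S_1$ and $S_2$ to $\cS$, and then
delete $S$.

The resulting system is complete. To see this, cut along $S_1$ first. The cap
attached to the three-holed 3-sphere is empty or contains an unknotted arc from
$D_1$ to $D$. Pushing $D_1$ across this cap shows that $S$ and $S_2$ are now
parallel, relative to the link. So the new system has the same pieces, up to
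diffeomorphism, as the complete system $\cS\cup\{S_1\}$. It meets $\cS'$ in fewer
circles than $\cS$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
After moving $\cS'$ by a small contact isotopy preserving $L$, we may assume that
$\cS$ and $\cS'$ have no sphere in common. Join them as in Lemma~\ref{chain}. Only
finitely many spheres occur, so we can give them neighborhoods in such a way that
disjoint spheres have disjoint neighborhoods. Apply Lemma~\ref{spheres}, inside
these neighborhoods, to each sphere not in $\cS\cup\cS'$. All systems in the
sequence are now standard, and they are still complete. By \eqref{add} and
Lemma~\ref{trivial}, consecutive systems give equivalent links.
\end{proof}

\begin{rmk}
Steps 1 and 2 also replace the analysis of the shell between two parallel spheres
in \cite[Section~5]{EH2}. Capped on both sides, the shell is a trivial tight link.
\end{rmk}

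\section{Proof of Theorem~\ref{main}}\label{proofs}

\begin{claim}\label{onto}
$C$ is well defined and surjective.
\end{claim}

\begin{proof}
We saw in Section~\ref{statement} that the sum respects $\sim$. Fix Legendrian knots
$K_i\in\cK_i$ and gluing balls on them, and let $K\subset M$ be their sum. Any
$L_i\in\cL(\cK_i)$, with its gluing balls, is the image of $K_i$ and its balls under
a smooth isotopy. Pulling back, we identify $L_1\#\dots\#L_n$ with
$(M,\xi_1'\#\dots\#\xi_n',K)$, where $\xi_i'$ is isotopic to $\xi_i$. By
Theorem~\ref{colin} and Gray's theorem, this is an element of $\cL(\cK)$.

Conversely, let $L\in\cL(\cK)$. By Lemma~\ref{spheres}, some diffeomorphism $f$
isotopic to the identity takes $K$ to $L$ and takes the necks to standard spheres.
The parametrizations can be matched as well, since the orientation-preserving
diffeomorphisms of $S^2$ fixing two points form a connected group. Cutting gives
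$f^*\xi=\xi_1'\#\dots\#\xi_n'$, where $\xi_i'$ is tight and $K_i$ is Legendrian for
$\xi_i'$. By Theorem~\ref{colin}, $\xi_i'$ is isotopic to $\xi_i$. So
$(M_i,\xi_i',K_i)$ defines an element of $\cL(\cK_i)$, and $L$ is the sum of these
elements.
\end{proof}

\begin{claim}\label{tuples}
Let $L_i,L_i'\in\cL(\cK_i)$. If
$L_1\sqcup\dots\sqcup L_n\approx L_1'\sqcup\dots\sqcup L_n'$, then
$(L_1,\dots,L_n)\sim(L_1',\dots,L_n')$.
\end{claim}

\begin{proof}
Move (a) changes neither the contact manifolds nor the smooth isotopy classes of
the knots. So each link in a sequence of moves consists of knots
$J_i\in\cL(\cK_i)$, some unknots $U_1,\dots,U_k$ in standard 3-spheres, and some
empty 3-spheres. Associate with it the tuple
$(J_1\#U_1\#\dots\#U_k,J_2,\dots,J_n)$. Move (b) does not change this tuple, and move
(a) changes it by relations of type (1), if at all. The first tuple is
$(L_1,\dots,L_n)$, and the last differs from $(L_1',\dots,L_n')$ by a relation of
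type (2).
\end{proof}

\begin{claim}\label{irred}
$C$ is injective if all the $\cK_i$ are irreducible.
\end{claim}

\begin{proof}
If $L_1\#\dots\#L_n\cong L_1'\#\dots\#L_n'$, then the two sets of necks are complete
standard systems in one tight link. Apply Theorem~\ref{tech} and
Claim~\ref{tuples}.
\end{proof}

This proves the theorem in $S^3$. In other manifolds a prime knot may fail to be
irreducible. We then cut it further, and must recover it from its pieces.

Call $k-1$ gluings that unite the $k$ components of a Legendrian link into a knot a
\emph{tree}. The knot does not depend on the tree. Indeed, once their balls are
moved apart, two trees are spanning trees of one graph, so they are related by
exchanging one edge at a time. If they differ in one edge, perform the common
gluings first. Two components remain, and by Lemma~\ref{balls} it does not matter
where these are glued.

For a Legendrian link $X$ in a connected manifold, let $\kappa X$ be this knot. It
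is a Legendrian form of the knotification of \cite{OS}. If the link is empty, let
$\kappa X$ be the result of gluing $X$ to $(S^3,O)$ along balls off the links. In a
disconnected manifold, apply $\kappa$ to each component separately. Since $\kappa$
commutes with stabilization and takes both links in move (b) to $O$, it
respects~$\approx$.

We need two more knots. Let $P$ be obtained by gluing $O$ to itself and then gluing
the two resulting components together. Let $Q$ be obtained by gluing $(S^3,O)$ to
itself along balls off $O$. Gluing a connected manifold to itself creates a
nonseparating sphere. So $P$ and $Q$ are nontrivial, and $\kappa X$ is trivial only if
$X$ is.

\begin{lem}\label{rebuild}
Let $\cS$ be a standard system for a Legendrian knot $L$ in a connected manifold
$M$, with pieces $X_1,\dots,X_m$. Then
\begin{equation}\label{normal}
L\cong\kappa X_1\#\dots\#\kappa X_m\#P^{\#g}\#Q^{\#h},
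\end{equation}
where $g$ and $h$ depend only on the diffeomorphism type of $(M,L,\cS)$.
\end{lem}

\begin{proof}
The gluings that restore $L$ may be performed in any order. As $L$ is connected,
those on the link contain a tree. Perform it first. This gives the sum of the
$\kappa X_j$ over the pieces with nonempty link.

Any further gluing on the knot splits it into two components, and some remaining
gluing must reunite them. By Lemma~\ref{balls} both gluings can be made inside a
summand $O$, so together they add a summand $P$. Repeat until only gluings off the
knot remain. Use these to attach the empty pieces one at a time, which adds the
summands $\kappa X_j$ for those pieces. Each gluing left over adds a summand $Q$. The
numbers $g$ and $h$ are determined by counting spheres, link components and empty
pieces.
\end{proof}

\begin{lem}\label{exist}
A prime Legendrian knot $L$ in a tight manifold, not of type $\cR$, has a complete
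standard system.
\end{lem}

\begin{proof}
First, every sphere $S$ that meets $L$ at most twice is splitting. If $S$ met $L$
once, the light bulb trick would give $L=L\#\text{trefoil}$ smoothly, contrary to
primeness. If $S$ met $L$ twice with the same sign, take a regular neighborhood of
the union of $S$ and one arc of $L\setminus S$. It is bounded by a sphere meeting $L$
twice, and it caps off to $\cR$. Primeness would then force $L$ to have type $\cR$.

For any standard system, primeness allows only one nontrivial summand in
\eqref{normal}, and hence at most one nontrivial piece. Start with the empty system.
As long as there is a piece that is not irreducible, choose in it a nontrivial
sphere that meets the link at most twice. Move this sphere off the caps, make it
standard, and add it to the system. If it does not separate the piece, the first
Betti number of the piece's ambient manifold drops. If it separates, one of the two
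new pieces is trivial. As the sphere is nontrivial, it must then miss the link and
split off an unknot. In that case the ambient manifold of the other piece is
unchanged and its link has fewer components. So the process stops.
\end{proof}

\begin{claim}
$C$ is injective.
\end{claim}

\begin{proof}
Let $L=L_1\#\dots\#L_n\cong L_1'\#\dots\#L_n'$. Choose a complete standard system
for each $L_i$. Carry it to $L_i'$ by a smooth isotopy and make it standard there.
The numbers $g,h$ in \eqref{normal} are then the same for $L_i$ and $L_i'$. All
summands in \eqref{normal} but one are trivial, so by Lemma~\ref{trivial} each of
these knots is equivalent under $\approx$ to the disjoint union of its summands.

Form the two connected sums away from the chosen spheres. Together with the necks,
these spheres give complete standard systems $\cS$ and $\cS'$ for $L$. By
Theorem~\ref{tech},
\[
L_1\sqcup\dots\sqcup L_n\approx\kappa(L|\cS)\sqcup E
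\approx\kappa(L|\cS')\sqcup E\approx L_1'\sqcup\dots\sqcup L_n',
\]
where $E$ is a disjoint union of copies of $P$ and $Q$. Now apply
Claim~\ref{tuples}.
\end{proof}

This completes the proof of Theorem~\ref{main}. The version for isotopy classes
follows by keeping track of the identifications.

\begin{proof}[Proof of Theorem~\ref{isotopy}]
Represent $L_2\#\dots\#L_n$ by a knot $J$ that agrees with $O$ near $\iota B$. The sum
is formed in $M$ by replacing $e(O\cap B)$ with $e(J\cap B)$, for a standard ball $e$
on $L_1$. A contactomorphism supported in disjoint standard balls preserves every
Legendrian isotopy class, because a knot can be dilated out of the balls. With
Lemma~\ref{balls}, this shows that $C$ is well defined on isotopy classes.

Suppose that $\cK_1$ lies in a ball. Then so does $\cK$. By Lemma~\ref{spheres} and
the proof of Lemma~\ref{trivial}, every Legendrian knot of either type lies in a
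standard ball of $(M,\xi,\emptyset)$. As noted in Section~\ref{statement}, isotopy
classes and contactomorphism classes then agree, and we are done.

Otherwise $M\ne S^3$. Moreover $\cK_1$ is irreducible: a nontrivial separating sphere
missing it would split off an unknot in a manifold other than $S^3$, and by
primeness $\cK_1$ would be that unknot. Consider a standard system of separating
spheres in which all pieces but one are 3-spheres. Gluing these back, as in the
proof of Lemma~\ref{trivial}, identifies the remaining piece with $(M,\xi)$ by a
contactomorphism that is the identity off the caps. Two such identifications differ
only in the caps. So the knot in this piece has a well-defined Legendrian isotopy
class in $M$.

For the system used in Claim~\ref{onto}, this knot is obtained from $L$ by untying its
local summands. It therefore lies in $\cK_1$, and $C$ is surjective. By \eqref{add},
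every system that occurs when Theorem~\ref{tech} is applied in Claim~\ref{irred} is
of the kind just considered. The identification in Lemma~\ref{trivial} is the
identity off the gluing ball, so each step changes the isotopy class in $M$ only by
the stabilizations being transferred. The proof of Claim~\ref{tuples} now gives
injectivity.
\end{proof}

\end{document}
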